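\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathscr{L}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Nagata dimension and Lipschitz free $p$-spaces]{Nagata dimension and the linear structure of Lipschitz free $p$-spaces for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<1$. We determine all the metric spaces $\MM$ whose Lipschitz free $p$-space $\F_p(\MM)$ is isomorphic to $\ell_p$: they are the infinite separable snowflakes of finite Nagata dimension. The main step is to show that the linear structure of $\F_p(\MM)$ decides whether $\MM$ has finite Nagata dimension. We also prove that $\F_p(\MM)$ embeds into $\ell_p$ for every separable $\MM$ of finite Nagata dimension, in particular for $\MM=\Rea^d$, and that the free $p$-space over an infinite subset of $\Int$ is isomorphic either to $\ell_p$ or to $\F_p(\Int)$. The last two results answer questions of Albiac, Ansorena, C\'uth and Doucha.
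\end{abstract}

\maketitle

\section{Introduction and background}
\noindent
Fix $0<p<1$. The \emph{Lipschitz free $p$-space} $\F_p(\MM)$ over a pointed metric space $\MM$ is the $p$-Banach space generated by an isometric copy $\delta(\MM)$ of $\MM$ in which base-point preserving Lipschitz maps from $\MM$ into $p$-Banach spaces extend to linear operators of the same norm. These spaces go back to Albiac and Kalton \cite{AK}, and their systematic study started in \cite{AACD1}.

The simplest infinite-dimensional space that $\F_p(\MM)$ can be is $\ell_p$, so a classification has to begin by deciding when this happens. The following facts are the starting point of this paper.

\begin{enumerate}[label={\textbf{(A.\arabic*)}},leftmargin=*]
\item $\F_p(\MM)\simeq\ell_p$ if $\MM$ is an infinite separable ultrametric space \cite{AACD1}, and if $\MM=(\Int,|\cdot|^\alpha)$ with $0<\alpha<1$ (see \cite[\S1]{AACD3}).
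\item\label{A:line} If the sets $\{0,\dots,n\}$ embed into $\MM$ with uniformly bounded distortion, then $\F_p(\MM)$ is not an $\LL_p$-space. In particular, $\F_p(\Int)\not\simeq\ell_p$ \cite[Theorem 2.12]{AACD3}.
\item\label{A:Z} $\F_p(\Int)\simeq\F_p(\Nat)\simeq\ell_p(\F_p(\Int))$, and $\F_p(\NN)$ is complemented in $\F_p(\Int)$ for all $\NN\subset\Int$ \cite[Corollary 5.3, Theorems 5.8 and 5.12]{AACD2}.
\item\label{A:Nagata} Finite Nagata dimension is a useful sufficient condition. It allows one to extend Lipschitz maps into $p$-Banach spaces \cite{Bima}, and this is a key tool in the recent paper \cite{AA}. For $p=1$, Gartland \cite{Gartland} used it to identify free spaces over snowflakes with $\ell_1$.
\end{enumerate}

These facts suggest two problems.

\begin{enumerate}[label={\textbf{(Q.\alph*)}},leftmargin=*]
\item\label{Qa} Find a metric characterization of the spaces $\MM$ with $\F_p(\MM)\simeq\ell_p$.
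\item\label{Qb} Decide whether the hypothesis in \ref{A:Nagata} is only a convenience, or whether it is encoded in the linear structure of $\F_p(\MM)$.
\end{enumerate}

We solve both. Regarding \ref{Qb}, Section~\ref{sect:inv} isolates a linear property that $\F_p(\MM)$ has exactly when $\MM$ has finite Nagata dimension. It follows that \emph{if $\F_p(\MM)$ is isomorphic to a complemented subspace of $\F_p(\NN)$ and $\NN$ has finite Nagata dimension, then so has $\MM$} (Theorem~\ref{thm:inv}). The difficulty is that an operator carries no information about the location or the scale of a molecule, while we have to produce covers of bounded multiplicity at all scales. We build them from large scales to small ones, by a step that turns multiplicity $n$ into multiplicity $O(\sqrt n)$.

Regarding \ref{Qa}, we prove in Section~\ref{sect:lp} that \emph{for an infinite separable $\MM$, the space $\F_p(\MM)$ is isomorphic to $\ell_p$ if and only if it is an $\LL_p$-space, if and only if $\MM$ is a snowflake of finite Nagata dimension} (Theorem~\ref{thm:main}). Thus the answer does not depend on $p\in(0,1)$. It is different for $p=1$, since $\F(\Int)\simeq\ell_1$. The theorem contains \ref{A:line}, and it shows that the dimension is the only obstruction for snowflakes. The substance of the result is the necessity of the two conditions. Sufficiency follows the familiar multiscale pattern used for snowflakes of doubling spaces (see \cite{AACD2} and later work of B\'ima), and in \cite{Gartland} for $p=1$.

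Our methods also settle the first two questions posed in \cite{AACD3}. Question~4.1 there asks whether $\F_p(\Rea)$ embeds into $\ell_p$. In Section~\ref{sect:emb} we show that it does, and so does $\F_p(\MM)$ for every separable $\MM$ of finite Nagata dimension (Theorem~\ref{thm:emb}). The construction is a discrete and smoothed form of the random partitions of \cite{Charikar,LN}. Question~4.2 asks whether a subset of $\Nat$ can generate an infinite-dimensional space other than $\ell_p$ and $\F_p(\Nat)$. Theorem~\ref{thm:dich} shows that it cannot. For $p=1$, a related complementation theorem for non-porous sets is due to Aliaga \cite{Aliaga}.

\subsection{Terminology}
Throughout, $0<p<1$, scalars are real, and metric spaces are separable with base point $0$. Balls $B(x,r)$ are closed, and $\Nat_n=\{0,\dots,n\}$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the exponents and on the structural constants of the space.

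An \emph{elementary molecule} is a vector $(\delta(x)-\delta(y))/d(x,y)$ with $x\ne y$. The norm of a finitely supported $u\in\F_p(\MM)$ is the infimum of $(\sum_e|b_e|^p)^{1/p}$ over all representations $u=\sum_e b_em_e$ by elementary molecules \cite[Theorem 4.10]{AACD1}. By successive approximation, every $u$ in the unit ball of $\F_p(\MM)$ is the sum of a series
\begin{equation}\label{eq:atoms}
u=\sum_e b_em_e,\qquad \sum_e|b_e|^p\le2,
\end{equation}
where the $m_e$ are elementary molecules.

An \emph{$\LL_p$-space} is a space isomorphic to a locally complemented subspace of some $L_p(\mu)$; for instance, $\ell_p$ is one. We only need the following property \cite[Theorem 6.1]{K84}. If $X$ is an $\LL_p$-space, there is $K$ such that for every finite-dimensional $V\subset X$ and every $\varepsilon>0$ there are operators $S\colon V\to\ell_p$ and $T\colon\ell_p\to X$ with $\|S\|\le K$, $\|T\|\le1$ and $\|TSv-v\|\le\varepsilon\|v\|$ for $v\in V$.

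We call $(\MM,d)$ a \emph{snowflake} if $d$ is Lipschitz equivalent to $\rho^\alpha$ for some metric $\rho$ on $\MM$ and some $0<\alpha<1$.

The space $\MM$ has \emph{finite Nagata dimension} if there are $n$ and $\gamma$ such that for every $r>0$ it can be covered by sets of diameter at most $\gamma r$ in such a way that each set of diameter at most $r$ meets at most $n$ of them. This property passes to subsets, and it is unaffected by replacing $d$ with a Lipschitz equivalent metric or with a power of $d$. Doubling spaces and metric trees have it (see \cite{LS}).

An \emph{$(n,\gamma,r)$-cover} of $\MM$ is a family of nonempty sets of diameter at most $\gamma r$ such that each point lies in at most $n$ members and each ball of radius $r$ is contained in some member. If $\MM$ has finite Nagata dimension, there are $n$ and $\gamma$ such that $\MM$ has a countable $(n,\gamma,r)$-cover for every $r$. Indeed, take a cover at scale $2r$ as above and enlarge each nonempty member to the union of the balls of radius $r$ centered in it. The new cover is point-finite and its members contain balls, so it is countable.

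\section{The space $\F_p(\Rea^d)$ embeds into $\ell_p$}\label{sect:emb}
\noindent
We shall expand each vector of $\F_p(\MM)$ along a random sequence of partitions of unity. Only finitely many choices are allowed at each scale, and this is what makes the coefficients lie in $\ell_p$ rather than in $L_p$.

\begin{Lemma}\label{lem:pu}
Let $\MM$ have finite Nagata dimension. There is $C\ge1$ such that for all $r>0$ and $N\in\Nat$ there are a countable set $A$, points $(z_j)_{j\in A}$ in $\MM$, and partitions of unity $(\varphi_j^t)_{j\in A}$, $t=1,\dots,N$, with the following properties.
\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item For each $x$, the set $A(x)=\{j\colon\varphi_j^t(x)\ne0\text{ for some }t\}$ has at most $C$ elements, and $d(x,z_j)\le Cr$ for $j\in A(x)$.
\item For $0<q\le1$, $j\in A$ and $x,y\in\MM$,
\[
\frac1N\sum_{t=1}^N|\varphi_j^t(x)-\varphi_j^t(y)|^q\le C\left(\frac{d(x,y)}r+N^{q-1}\frac{d(x,y)^q}{r^q}\right).
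\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(U_j)_{j\in A}$, $A\subset\Nat$, be an $(n,\gamma,r)$-cover and pick $z_j\in U_j$. With the convention $d(x,\emptyset)=\infty$, put
\[
f_j=\min\left\{1,\frac{d(\cdot,\MM\setminus U_j)}r\right\},\qquad
\chi_j^t=\min\{1,(Nf_j-t+1)_+\},
\]
and $\varphi_j^t=\chi_j^t\prod_{i<j}(1-\chi_i^t)$. For each $x$ there is $j$ with $f_j(x)=1$, and then $\chi_j^t(x)=1$ for all $t$. Hence $\sum_j\varphi_j^t=1$. Since $\varphi_j^t$ vanishes outside $U_j$, (i) holds.

Fix $x,y$ and $i$, and let $\Delta=|f_i(x)-f_i(y)|\le d(x,y)/r$. The $N$ numbers $|\chi_i^t(x)-\chi_i^t(y)|$ add up to $N\Delta$, and all but at most two of them equal $0$ or $1$. So the sum of their $q$-th powers is at most $N\Delta+2(N\Delta)^q$. Finally,
\[
|\varphi_j^t(x)-\varphi_j^t(y)|^q\le\sum_i|\chi_i^t(x)-\chi_i^t(y)|^q,
\]
and at most $2n$ indices $i$ contribute. This gives (ii), with $C=\max\{4n,\gamma\}$.
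\end{proof}

\begin{Lemma}\label{lem:exp}
Let $\MM$ have finite Nagata dimension and let $p\le q<1$. There are a probability space $\Omega$, a bounded countable family $(u_i)_{i\in I}$ in $\F_p(\MM)$, and a bounded operator
\[
J=(J_i)_{i\in I}\colon\F_p(\MM)\to\ell_p(I;L_q(\Omega))
\]
such that, for every $v\in\F_p(\MM)$,
\begin{equation}\label{eq:exp}
v=\sum_{i\in I}J_i(v)(\omega)\,u_i\quad\text{for almost all }\omega.
\end{equation}
Moreover, for each $i$ the functions in the range of $J_i$ are measurable with respect to one finite $\sigma$-algebra.
\end{Lemma}

\begin{proof}
For $k\in\Int$ apply Lemma~\ref{lem:pu} with $r=2^{-k}$ and $N=2^{|k|}$, obtaining $A_k$, $z_{k,j}$ and $\varphi_{k,j}^t$. Give $\Omega=\prod_k\{1,\dots,2^{|k|}\}$ the product of the uniform measures. Regard $\varphi_{k,j}(x)$ as the random variable $\omega\mapsto\varphi_{k,j}^{\omega_k}(x)$, and set
\[
P_k(x)=\sum_{j\in A_k}\varphi_{k,j}(x)\,\delta(z_{k,j}).
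\]
Let $I_k$ consist of the triples $i=(k,j,l)$ such that $j\in A_k(x)$ and $l\in A_{k+1}(x)$ for some $x$, and let $I=\bigcup_kI_k$. For such a triple put
\[
\lambda_i(x)=2^{-k}\varphi_{k,j}(x)\varphi_{k+1,l}(x),\qquad
u_i=2^k\big(\delta(z_{k+1,l})-\delta(z_{k,j})\big).
\]
Then $\|u_i\|\le2C$, the variable $\lambda_i(x)$ depends only on $(\omega_k,\omega_{k+1})$, and
\begin{equation}\label{eq:tel}
P_{k+1}(x)-P_k(x)=\sum_{i\in I_k}\lambda_i(x)u_i .
\end{equation}

Let $x\ne y$ and $D=d(x,y)$. At most $2C^2$ indices $i\in I_k$ have $\lambda_i(x)\ne\lambda_i(y)$. For each of them, Lemma~\ref{lem:pu}(ii) and the trivial bound give
\[
\Ex|\lambda_i(x)-\lambda_i(y)|^q\lesssim2^{-kq}\min\{1,2^kD\}+2^{-|k|(1-q)}D^q.
\]
Since $q<1$, it follows that
\[
\sum_{i\in I}\|\lambda_i(x)-\lambda_i(y)\|_q^p
\lesssim\sum_{k\in\Int}2^{-kp}\min\{1,2^kD\}^{p/q}+D^p\lesssim D^p.
\]
Thus $x\mapsto(\lambda_i(x)-\lambda_i(0))_{i\in I}$ is a Lipschitz map into the $p$-Banach space $\ell_p(I;L_q(\Omega))$. Let $J$ be its linearization.

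The map $(f_i)\mapsto\sum_if_i(\cdot)u_i$ is bounded from $\ell_p(I;L_q(\Omega))$ into $L_p(\Omega;\F_p(\MM))$. So it suffices to check \eqref{eq:exp} for $v=\delta(x)$. By \eqref{eq:tel}, we must show that $P_k(x)-P_k(0)$ tends in $L_p(\Omega;\F_p(\MM))$ to $\delta(x)$ as $k\to\infty$ and to $0$ as $k\to-\infty$. The first limit holds because $\|P_k(y)-\delta(y)\|\lesssim2^{-k}$ for all $y$ and $\omega$. For the second, let $2^{-k}\ge D=d(x,0)$. The points $z_{k,j}$ with $j\in A_k(x)\cup A_k(0)$ lie within $(C+1)2^{-k}$ of $0$. So Lemma~\ref{lem:pu}(ii), with exponent $p$, gives
\[
\Ex\|P_k(x)-P_k(0)\|^p\lesssim2^{k(1-p)}D+2^{-|k|(1-p)}D^p,
\]
which tends to $0$ as $k\to-\infty$.
\end{proof}

\begin{Theorem}\label{thm:emb}
If $\MM$ has finite Nagata dimension, then $\F_p(\MM)$ is isomorphic to a subspace of $\ell_p$.
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem:exp} with $q=p$. Taking $p$-th powers of norms in \eqref{eq:exp} and integrating gives $\|v\|\lesssim\|Jv\|$, so $J$ is an isomorphic embedding. The range of each $J_i$ lies in a subspace of $L_p(\Omega)$ isometric to some $\ell_p^{n_i}$. Hence the range of $J$ lies in an isometric copy of a subspace of $\ell_p$.
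\end{proof}

\begin{Corollary}
The spaces $\F_p(\Rea^d)$ and $\F_p(\Int^d)$ embed isomorphically into $\ell_p$ for all $d\in\Nat$.
\end{Corollary}

In contrast, $\F(\Int^2)$ does not even embed into $L_1$ \cite{NS}. The case $d=1$ shows that $\F_p(\Rea)$ is a concrete subspace of $\ell_p$ with Banach envelope $L_1$. The existence of such subspaces is due to Kalton \cite[Theorem 5.2]{K86}.

\section{Finite Nagata dimension is a linear invariant}\label{sect:inv}
\noindent
When $q>p$, the conclusion of Lemma~\ref{lem:exp} turns out to characterize finite Nagata dimension. We put it in a local form, so as to treat $\LL_p$-spaces at the same time.

\begin{Definition}\label{def:sparse}
A $p$-Banach space $X$ has \emph{sparse expansions} if there are $q\in(p,1)$ and $K\ge1$ with the following property. For every finite-dimensional $V\subset X$ there are a probability space $\Omega$, a countable family $(u_i)$ in the unit ball of $X$, and linear maps $J_i\colon V\to L_q(\Omega)$ such that every $v\in V$ satisfies
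\[
\sum_i\|J_iv\|_q^p\le K^p\|v\|^p\quad\text{and}\quad v=\sum_iJ_i(v)(\omega)\,u_i\ \text{ a.e.}
\]
The expansions are \emph{deterministic} if $\Omega$ can always be taken to be a point.
\end{Definition}

\begin{Lemma}\label{lem:perm}
Having sparse expansions is an isomorphic property which passes to complemented subspaces. A $p$-Banach $\LL_p$-space has deterministic sparse expansions.
\end{Lemma}

\begin{proof}
Let $A\colon Y\to X$ and $B\colon X\to Y$ satisfy $BA=\mathrm{Id}_Y$. Expansions on $A(V)$ give expansions on $V\subset Y$, by means of the maps $\|B\|J_iA$ and the vectors $Bu_i/\|B\|$.

Now let $V$ be an $n$-dimensional subspace of an $\LL_p$-space $X$. Fix an isomorphism $S_0\colon V\to\ell_p^n$ with $\|S_0\|=1$, and take $S$ and $T$ as in the introduction for $\varepsilon=1/\|S_0^{-1}\|$. Then $T_0=(\mathrm{Id}_V-TS)S_0^{-1}$ has norm at most $1$, and $v=TSv+T_0S_0v$ for $v\in V$. Take as $J_i$ the coordinates of $S$ and $S_0$, and as $u_i$ the images of the unit vectors under $T$ and $T_0$.
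\end{proof}

The next lemma attaches a location in $\MM$ to each coefficient. It says that any two points are separated by one large coefficient located near them.

\begin{Lemma}\label{lem:local}
Suppose that $\F_p(\MM)$ has sparse expansions, with constants $q$ and $K$. Put $K_1=4^{1/p}K$ and $\kappa_1=K_1^{-p/(q-p)}$. For every finite $F\subset\MM$ there are a probability space $\Omega$, a countable set $S$, points $z_s\in\MM$ and maps $\Lambda_s\colon F\to L_q(\Omega)$, $s\in S$, such that for all distinct $x,y\in F$:
\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item $\sum_s\|\Lambda_s(x)-\Lambda_s(y)\|_q^p\le K_1^pd(x,y)^p$;
\item there is $s$ with $d(z_s,x)<d(x,y)$ and $\|\Lambda_s(x)-\Lambda_s(y)\|_q\ge\kappa_1d(x,y)$.
\end{enumerate}
If the expansions are deterministic, the maps $\Lambda_s$ are real-valued.
\end{Lemma}

\begin{proof}
Apply Definition~\ref{def:sparse} to the span of $\delta(F)$, and write $u_i=\sum_eb_{i,e}m_{i,e}$ as in \eqref{eq:atoms}. Let $S$ be the set of triples $s=(i,e,z)$, where $z$ is one of the two points that define $m_{i,e}$. Put
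\[
z_s=z,\qquad\Lambda_s(x)=b_{i,e}J_i(\delta(x)).
\]
Then (i) is immediate.

Let $D=d(x,y)$ and $S'=\{s\colon d(z_s,x)<D\}$. The $1$-Lipschitz function $g=(D-d(\cdot,x))_+$ induces a functional on $\F_p(\MM)$ of norm at most $1$. It takes the value $D$ at $\delta(x)-\delta(y)$, and it annihilates every elementary molecule whose two points are at distance at least $D$ from $x$. Applying it to the expansion of $\delta(x)-\delta(y)$ yields
\[
D\le\sum_{s\in S'}|\Lambda_s(x)-\Lambda_s(y)|\quad\text{a.e.}
\]
Raise this to the power $q<1$, integrate, and use (i):
\[
D^q\le\sum_{s\in S'}\|\Lambda_s(x)-\Lambda_s(y)\|_q^q
\le K_1^pD^p\max_{s\in S'}\|\Lambda_s(x)-\Lambda_s(y)\|_q^{q-p}.
\]
This is (ii).
\end{proof}

We come to the heart of the argument, which is purely metric.

\begin{Lemma}\label{lem:cover}
Given $0<\kappa\le1\le L$, there are $n$ and $\gamma$ with the following property. Let $F$ be a finite subset of a metric space $(\MM,\rho)$. Suppose that there are countably many pseudometrics $a_s$ on $F$ and points $z_s\in\MM$ such that, for all distinct $x,y\in F$:
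\begin{enumerate}[label={(\alph*)},leftmargin=*]
\item $\sum_sa_s(x,y)\le L\rho(x,y)$;
\item there is $s$ with $\rho(z_s,x)\le\rho(x,y)$ and $a_s(x,y)\ge\kappa\rho(x,y)$.
\end{enumerate}
Then $F$ has an $(n,\gamma,R)$-cover for every $R>0$.
\end{Lemma}

\begin{proof}
Set $\gamma=384L/\kappa$, choose $n\in\Nat$ with
\begin{equation}\label{eq:n}
1+256L\gamma\kappa^{-2}\sqrt n\le n,
\end{equation}
and put $\theta=\kappa^2/(512L\sqrt n)<1$. If $R$ is at least the diameter of $F$, then $\{F\}$ is an $(n,\gamma,R)$-cover. So it suffices to construct an $(n,\gamma,\theta R)$-cover from a given $(n,\gamma,R)$-cover $\UU$.

\smallskip
\noindent\emph{Step 1: a slowly varying partition of unity.} For $U\in\UU$ put
\[
f_U=\min\left\{1,\frac{\rho(\cdot,F\setminus U)}R\right\},\qquad
W=\sum_Uf_U^2\ge1,\qquad w_U=\frac{f_U^2}W.
\]
Let $x,y\in F$, and assume by symmetry that $W(x)\ge W(y)$. By the Cauchy--Schwarz inequality,
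\begin{align*}
\sum_U|w_U(x)-w_U(y)|&\le\frac2{W(x)}\sum_U|f_U(x)^2-f_U(y)^2|\\
&\le\frac{2\rho(x,y)}{R\,W(x)}\sum_U\big(f_U(x)+f_U(y)\big)\le\frac{4\sqrt n}R\rho(x,y).
\end{align*}
Thus, if we set $r=\kappa R/(8\sqrt n)$,
\begin{equation}\label{eq:w}
r\sum_U|w_U(x)-w_U(y)|\le\frac\kappa2\rho(x,y).
\end{equation}

\smallskip
\noindent\emph{Step 2: averaging the pseudometrics.} Pick $x_U\in U$ for each $U\in\UU$, and define
\[
h_s(x)=\sum_Uw_U(x)\min\{a_s(x,x_U),r\},\qquad x\in F.
\]
If $w_U(x)>0$, then $\rho(x,x_U)\le\gamma R$. Hence (a) gives
\begin{equation}\label{eq:h1}
\sum_sh_s(x)\le L\gamma R.
\end{equation}
Since $\min\{a_s,r\}$ is a pseudometric bounded by $r$, the triangle inequality and \eqref{eq:w} give
\begin{align}
|h_s(x)-h_s(y)|&\le a_s(x,y)+\tfrac\kappa2\rho(x,y)\le2L\rho(x,y),\label{eq:h2}\\
h_s(x)+h_s(y)&\ge\min\{a_s(x,y),r\}-\tfrac\kappa2\rho(x,y).\label{eq:h3}
\end{align}

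\smallskip
\noindent\emph{Step 3: the exceptional set.} Let $G$ be the set of those $x\in F$ for which some $s$ satisfies
\[
\rho(z_s,x)\le2r\quad\text{and}\quad h_s(x)\ge\kappa r/16.
\]
Suppose that $r/4\le\rho(x,y)\le r$, and take $s$ as in (b). Then $z_s$ is within $2r$ of both points, and \eqref{eq:h3} gives $h_s(x)+h_s(y)\ge\kappa r/8$. So at least one of $x$ and $y$ belongs to $G$.

Consequently, no distance in $F\setminus G$ lies in $[r/4,r]$. It follows that $\rho(x,y)\le r$ is an equivalence relation on $F\setminus G$. Its classes have diameter less than $r/4$, and different classes are more than $r$ apart.

\smallskip
\noindent\emph{Step 4: the new cover.} Let $R'=\theta R=\kappa r/(64L)$. Consider the closed $R'$-neighborhoods in $F$ of the classes above, together with those of the sets
\[
V_s=\{x\in F\colon\rho(z_s,x)\le3r,\ h_s(x)\ge\kappa r/32\}
\]
that are nonempty. All these sets have diameter at most $6r=\gamma R'$.

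If $x\in G$, then \eqref{eq:h2} shows that the ball of $F$ with center $x$ and radius $R'$ is contained in some $V_s$. If $x\notin G$, that ball is contained in the neighborhood of the class of $x$.

Finally, the neighborhoods of the classes are pairwise disjoint. By \eqref{eq:h1}, a point belongs to at most
\[
\frac{32L\gamma R}{\kappa r}=256L\gamma\kappa^{-2}\sqrt n
\]
of the sets $V_s$. In view of \eqref{eq:n}, we have an $(n,\gamma,R')$-cover.
\end{proof}

We can now prove the main results of this section.

\begin{Theorem}\label{thm:char}
A metric space $\MM$ has finite Nagata dimension if and only if $\F_p(\MM)$ has sparse expansions.
\end{Theorem}

\begin{Theorem}\label{thm:inv}
Suppose that $\F_p(\MM)$ is isomorphic to a complemented subspace of $\F_p(\NN)$. If $\NN$ has finite Nagata dimension, then so has $\MM$.
\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:char} and \ref{thm:inv}]
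If $\MM$ has finite Nagata dimension, Lemma~\ref{lem:exp} with any $q\in(p,1)$ provides sparse expansions, after rescaling the vectors $u_i$.

Conversely, suppose that $\F_p(\MM)$ has sparse expansions, and consider the metric $\rho=d^q$. Given a finite $F\subset\MM$, take $\Lambda_s$ and $z_s$ from Lemma~\ref{lem:local}, and put
\[
a_s(x,y)=\|\Lambda_s(x)-\Lambda_s(y)\|_q^q.
\]
These pseudometrics satisfy the hypotheses of Lemma~\ref{lem:cover} with $L=K_1^q$ and $\kappa=\kappa_1^q$. So there are $n$ and $\gamma$ such that every finite subset of $(\MM,\rho)$ has an $(n,\gamma,r)$-cover for every $r>0$.

Fix $r$. Given a finite $F$ and such a cover, assign to each $x\in F$ a member $U(x)$ containing $B(x,r)\cap F$. Declare $x$ and $y$ equivalent if $U(x)=U(y)$. The classes have diameter at most $\gamma r$. If $E\subset F$ has diameter at most $r$, then $E\subset U(x)$ for every $x\in E$, so $E$ meets at most $n$ classes.

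Both properties involve only finitely many points at a time. They therefore pass to the limit of these equivalence relations along an ultrafilter refining the order filter on the finite subsets of $\MM$. The classes of the limit relation show that $(\MM,\rho)$, and hence $(\MM,d)$, has finite Nagata dimension.

Theorem~\ref{thm:inv} follows from Theorem~\ref{thm:char} and Lemma~\ref{lem:perm}.
\end{proof}

\begin{Corollary}
Let $E$ be a separable infinite-dimensional Banach space and let $0<\alpha\le1$. Then $\F_p(E,\|\cdot\|^\alpha)$ is not isomorphic to a complemented subspace of $\F_p(\NN)$ for any doubling space or metric tree $\NN$.
\end{Corollary}

\begin{proof}
The Nagata dimension dominates the topological dimension \cite[Theorem 2.2]{LS}, so it is infinite for $(E,\|\cdot\|^\alpha)$.
\end{proof}

\section{The metric spaces $\MM$ for which $\F_p(\MM)$ is isomorphic to $\ell_p$}\label{sect:lp}
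\noindent
It remains to see what is gained when the expansions are deterministic. The answer is best expressed in terms of chains. A finite sequence $x_0,\dots,x_m$ in $\MM$ is a \emph{$\theta$-chain} if $x_0\ne x_m$ and $d(x_{i-1},x_i)\le\theta\,d(x_0,x_m)$ for all $i$. Its \emph{length} is $\sum_id(x_{i-1},x_i)$.

The first lemma is a variant of Laakso's characterization of snowflakes (see \cite{TW}). We include its short proof.

\begin{Lemma}\label{lem:snow}
Suppose that for some $0<\theta<1$ every $\theta$-chain $x_0,\dots,x_m$ in $\MM$ has length at least $5\,d(x_0,x_m)$. Then $\MM$ is a snowflake.
\end{Lemma}

\begin{proof}
Choose $\beta>1$ with $2(\theta/2)^{\beta-1}\ge1$, and put $c=(\theta/2)^\beta$. We show by induction on $m$ that every sequence $x_0,\dots,x_m$ satisfies
\begin{equation}\label{eq:beta}
\sum_{i=1}^md(x_{i-1},x_i)^\beta\ge cD^\beta,\qquad D=d(x_0,x_m).
\end{equation}
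This is clear if some step is at least $\theta D/2$, which covers the cases $m=1$ and $D=0$.

Otherwise, let $i_0=0$ and, as long as possible, let $i_{l+1}$ be the first index $i>i_l$ with $d(x_{i_l},x_i)\ge\theta D/2$. Let $i_k$ be the last index obtained. Then $x_{i_0},\dots,x_{i_k},x_m$ is a $\theta$-chain, so $(k+1)\theta D\ge5D$ and $k\ge4/\theta$. Each of the $k$ pieces $x_{i_l},\dots,x_{i_{l+1}}$ has fewer than $m$ steps. By the induction hypothesis, the sum in \eqref{eq:beta} is at least
\[
\frac4\theta\,c\left(\frac{\theta D}2\right)^\beta\ge cD^\beta.
\]

Let $\rho(x,y)$ be the infimum of the sums in \eqref{eq:beta} over all finite sequences from $x$ to $y$. Then $\rho$ is a metric with $cd^\beta\le\rho\le d^\beta$.
\end{proof}

\begin{Lemma}\label{lem:det}
If $\F_p(\MM)$ has deterministic sparse expansions, then $\MM$ is a snowflake.
\end{Lemma}

\begin{proof}
Let $K_1$ and $\kappa_1$ be as in Lemma~\ref{lem:local}, and fix an integer $N\ge100K_1/\kappa_1$. Let $x_0,\dots,x_m$ be a $2^{-N}$-chain of length $\ell$, and put $D=d(x_0,x_m)$. By Lemma~\ref{lem:snow}, it suffices to show that $\ell\ge5D$.

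Take real-valued maps $\Lambda_s$ and points $z_s$ for $F=\{x_0,\dots,x_m\}$, and put
\[
v_s=\sum_{i=1}^m|\Lambda_s(x_i)-\Lambda_s(x_{i-1})|.
\]
The $\ell_1$-norm is dominated by the $\ell_p$-norm, so Lemma~\ref{lem:local}(i) gives $\sum_sv_s\le K_1\ell$.

Let $1\le j\le N$, $t_j=2^{-j}D$ and $0\le l\le2^j-2$. All the steps of the chain are at most $t_j$. So the first point $x$ of the chain with $d(x_0,x)\ge lt_j$ satisfies $d(x_0,x)<(l+1)t_j$, and hence $d(x,x_m)>t_j$. There is therefore a later point $y$ with $t_j\le d(x,y)<2t_j$. Lemma~\ref{lem:local}(ii) provides $s=s(j,l)$ such that
\[
v_s\ge\kappa_1t_j\quad\text{and}\quad(l-2)t_j<d(x_0,z_s)<(l+3)t_j.
\]
By the second condition, for fixed $s$ and $j$ there are at most five values of $l$ with $s(j,l)=s$. By the first, the sum of $t_j$ over all pairs $(j,l)$ with $s(j,l)=s$ is at most $10v_s/\kappa_1$. Summing over $s$ we get
\[
\frac{ND}2\le\sum_{j=1}^N(2^j-1)t_j\le\frac{10K_1}{\kappa_1}\,\ell.
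\]
Hence $\ell\ge5D$.
\end{proof}

We are now in a position to solve \ref{Qa}.

\begin{Theorem}\label{thm:main}
Let $0<p<1$ and let $\MM$ be an infinite separable metric space. The following are equivalent.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item $\F_p(\MM)$ is isomorphic to $\ell_p$.
\item $\F_p(\MM)$ is an $\LL_p$-space.
\item $\MM$ is a snowflake and has finite Nagata dimension.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $\F_p(\MM)$ has deterministic sparse expansions by Lemma~\ref{lem:perm}. So (iii) follows from Theorem~\ref{thm:char} and Lemma~\ref{lem:det}.

Suppose that (iii) holds. We may assume that $d=\rho^\alpha$, where $0<\alpha<1$ and $(\MM,\rho)$ has finite Nagata dimension. For $k\in\Int$ apply Lemma~\ref{lem:pu} to $(\MM,\rho)$ with $r=2^{-k}$ and $N=1$. By part (ii) of that lemma with $q=1$, the resulting functions satisfy
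\[
|\varphi_{k,j}(x)-\varphi_{k,j}(y)|\lesssim\min\{1,2^k\rho(x,y)\}.
\]
Define $P_k$, $I_k$ and $I$ as in the proof of Lemma~\ref{lem:exp}. For $i=(k,j,l)\in I$ set
\[
\lambda_i=2^{-k\alpha}\varphi_{k,j}\varphi_{k+1,l},\qquad
u_i=2^{k\alpha}\big(\delta(z_{k+1,l})-\delta(z_{k,j})\big).
\]
The family $(u_i)$ is bounded in $\F_p(\MM,d)$, and \eqref{eq:tel} holds. Since $0<\alpha<1$,
\[
\sum_{i\in I}|\lambda_i(x)-\lambda_i(y)|^p\lesssim\sum_{k\in\Int}2^{-k\alpha p}\min\{1,2^k\rho(x,y)\}^p\lesssim d(x,y)^p.
\]
So there is an operator $J\colon\F_p(\MM)\to\ell_p(I)$ with $J\delta(x)=(\lambda_i(x)-\lambda_i(0))_{i\in I}$. Let $T\colon\ell_p(I)\to\F_p(\MM)$ map the unit vectors to the vectors $u_i$. We have
\[
\|P_k(x)-\delta(x)\|\lesssim2^{-k\alpha},
\]
and, whenever $2^{-k}\ge\rho(x,0)$,
\[
\|P_k(x)-P_k(0)\|\lesssim2^{k(1-\alpha)}\rho(x,0).
\]
Summing \eqref{eq:tel} over $k$ therefore gives $TJ\delta(x)=\delta(x)$ for all $x$. Thus $\F_p(\MM)$ is isomorphic to an infinite-dimensional complemented subspace of $\ell_p$. Every such subspace is isomorphic to $\ell_p$ by a theorem of Stiles \cite{Stiles}.
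\end{proof}

A snowflake cannot contain the sets $\Nat_n$ with uniformly bounded distortion, since the triangle inequality for $\rho$ would force $n^{1/\alpha}=O(n)$. So Theorem~\ref{thm:main} contains \ref{A:line} for separable spaces. We record two other immediate consequences.

\begin{Corollary}
If $\F_p(\MM)\simeq\ell_p$ for one $p\in(0,1)$, then $\F_q(\NN)\simeq\ell_q$ for every $q\in(0,1)$ and every infinite $\NN\subset\MM$.
\end{Corollary}

\begin{Corollary}\label{cor:holder}
Let $0<\alpha<1$. An infinite separable metric space $(\MM,d)$ has finite Nagata dimension if and only if $\F_p(\MM,d^\alpha)\simeq\ell_p$.
\end{Corollary}

We close this section by classifying the spaces generated by sets of integers. The case of sets containing arbitrarily long runs of consecutive integers was treated in \cite[\S4]{AACD3}.

\begin{Theorem}\label{thm:dich}
Let $\NN\subset\Int$ be infinite. If $\NN$ is a snowflake, then $\F_p(\NN)\simeq\ell_p$. Otherwise, $\F_p(\NN)\simeq\F_p(\Int)$.
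\end{Theorem}

\begin{proof}
The first assertion is a case of Theorem~\ref{thm:main}. Suppose that $\NN$ is not a snowflake, and put
\[
Y=\Big(\bigoplus_{k\ge0}\F_p(\Nat_{2^k})\Big)_{\ell_p}.
\]
The map $x\mapsto\big(\delta(\min\{(x-2^k+1)_+,2^k\})\big)_{k\ge0}$ from $\Nat\cup\{0\}$ into $Y$ is Lipschitz, because the lengths of the intervals $[2^k-1,2^{k+1}-1]$ grow geometrically. Its linearization is inverted by the contraction that sends the vector $\delta(l)$ of the $k$-th summand to $\delta(2^k-1+l)-\delta(2^k-1)$. Hence $Y\simeq\F_p(\Nat)\simeq\F_p(\Int)$. By \ref{A:Z} and Pe{\l}czy\'nski's decomposition method, it suffices to show that $Y$ is complemented in $\F_p(\NN)$.

By Lemma~\ref{lem:snow}, $\NN$ contains $\theta$-chains for every $\theta>0$. Suppose that such a chain joins $x$ and $x+D$, and let $h=\theta D$. Then $h\ge1$, and $\NN$ meets every closed subinterval of $[x,x+D]$ of length $h$. Picking a point in every other one of the consecutive intervals of length $h$, we see that $\NN$ contains arbitrarily long increasing sequences whose consecutive gaps lie in $[h,3h]$, for some $h\ge1$ depending on the sequence.

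A bounded set meets only a bounded number of pairwise disjoint intervals of length at least $1$. So we can choose, recursively, numbers $h_k\ge1$ and points $a_{k,0}<\dots<a_{k,2^k}$ in $\NN$, with consecutive gaps in $[h_k,3h_k]$, such that the intervals
\[
E_k=[a_{k,0},\,a_{k,2^k}+2^kh_k]
\]
are pairwise disjoint. Define $A\colon Y\to\F_p(\NN)$ on the $k$-th summand by
\[
A\delta(l)=\frac{\delta(a_{k,l})-\delta(a_{k,0})}{h_k}.
\]
Then $\|A\|\le3$.

Let $g_k\colon\Rea\to\F_p(\Nat_{2^k})$ be the continuous map that vanishes outside $E_k$, takes the value $h_k\delta(l)$ at $a_{k,l}$, and is affine on each of the intervals into which these points divide $E_k$. Any subinterval of $E_k$ splits into at most four pieces: a run of full gaps, two partial gaps, and a part of the last interval. On each piece, the increment of $g_k$ has norm at most the length of the piece. So $g_k$ is $4^{1/p}$-Lipschitz. As the sets $E_k$ are disjoint, $g=(g_k)_k$ is a Lipschitz map from $\Rea$ into $Y$. There is therefore an operator $B\colon\F_p(\NN)\to Y$ with $B(\delta(x)-\delta(y))=g(x)-g(y)$, and it satisfies $BA=\mathrm{Id}_Y$.
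\end{proof}

\section{Open problems}
\noindent
Our invariant detects whether the Nagata dimension is finite, but not its value. Corollary~\ref{cor:holder} shows that the value is not determined by $\F_p(\MM)$ in general. In particular, the present paper does not address Questions~4.3 and~4.4 of \cite{AACD3}, which compare Euclidean spaces of different dimensions.

Theorem~\ref{thm:emb} gives only a sufficient condition for embedding into $\ell_p$, and the proof of Lemma~\ref{lem:local} uses a projection in an essential way.

\begin{Question}
For which metric spaces $\MM$ is $\F_p(\MM)$ isomorphic to a subspace of $\ell_p$, or of $L_p$?
\end{Question}

Lemma~\ref{lem:local} also uses real-valued Lipschitz functions, which may be scarce on a $p$-metric space. Theorem~\ref{thm:main} does not extend to that setting as it stands, since $\F_p(\Int,|\cdot|^{1/p})\simeq\ell_p$ (see \cite[\S1]{AACD3}).

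\begin{Question}
For which $p$-metric spaces $\MM$ is $\F_p(\MM)$ an $\LL_p$-space?
\end{Question}

Finally, one would like to pass from the integers to the line in Theorem~\ref{thm:dich}.

\begin{Question}
Let $\MM\subset\Rea$ be closed and of positive measure. Is $\F_p(\MM)$ isomorphic to $\F_p(\Rea)$?
\end{Question}

\end{document}
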